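\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\title{How Flat Can a Relativistically Rotating Disk Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A rotating disk can be assigned a flat geometry only if the two-way speed of
light is allowed to vary on it. In the flat geometry advocated by Klauber, the
greatest and least speeds are in the ratio $\gamma$, the Lorentz factor of the
rim. This paper compares that geometry with all other flat geometries, with no
symmetry assumed. For rim speeds up to $c/2$ the least possible ratio is exactly
$\gamma$, and Klauber's geometry alone attains it. There is a critical rim speed,
between $c/2$ and $c/\sqrt2$, above which geometries that break the rotational
symmetry do strictly better. As the rim approaches the speed of light the least
ratio stays bounded, although $\gamma$ diverges. The same statements hold for the
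range of stretch required in Ehrenfest's problem. They also yield a hyperbolic
counterpart of Milnor's theorem on the best map of a spherical cap, answering a
case of a question of Kloeckner.
\end{abstract}

\bigskip

In a 1999 comment on rotating frames, R.~D.~Klauber \cite{K99,K98} argued that a
rotating disk is flat, that its rim suffers no Lorentz contraction, and that the
speed of light on it depends on direction. The accepted answer
\cite{Weber,RR,Kassner} is that distances measured by light signals give the disk
a curved geometry, even though spacetime is flat. That answer is correct, but it
leaves a quantitative problem open, for the following reasons.

First, curvature shows only that no flat geometry gives light the same speed at
all places and in all directions. It does not say how large the variation must
be, or whether Klauber's geometry makes it as small as possible. The treatments
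just cited consider only rotationally symmetric geometries.

Second, the Sagnac effect decides only the one-way part of the problem. If the rim
has speed $\beta c$, light circles it in the two senses in times whose ratio is
$(1+\beta)/(1-\beta)$. As Selleri stressed \cite{Selleri}, no choice of lengths or
clock settings alters this ratio. It says nothing about two-way speeds, which
are what a Michelson--Morley apparatus compares.

Third, the two-way problem is one of cartography, and the known theorems have the
wrong sign of curvature. Milnor \cite{Milnor} proved that polar coordinates give
the least distorted plane map of a spherical cap, and Petrunin \cite{Petrunin}
recently proved that caps are the hardest convex spherical regions of given area
to map. Kloeckner \cite{Kloeckner} extended Milnor's theorem to maps from higher
to lower curvature. The rotating disk is negatively curved, so it calls for the
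opposite direction. There Kloeckner noted that Milnor's argument is not sharp, and
left open whether the polar map is ever optimal. He suggested that lengthening the
boundary of the image might improve it, but did not decide whether this could be
done.

The present paper shows that both things happen, according to the speed of the rim.

The problem can be posed without any assumption about rods or synchronization.
Choose units with $c=\omega=1$, so that the disk is $r\le\beta<1$ and its rim has
Lorentz factor $\gamma=(1-\beta^2)^{-1/2}$. Both sides of the dispute use the line
element
\[
ds^2=-dt^2+dr^2+r^2(d\phi+dt)^2 .
\]
The coordinate time for light to go to a neighboring point of the disk and back is
the difference of the two roots $dt$ of $ds^2=0$. Multiplying by $\sqrt{1-r^2}$
shows that a clock on the disk records the time $2\,d\ell$, where
\begin{equation}\label{radar}
d\ell^2=dr^2+\frac{r^2\,d\phi^2}{1-r^2}.
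\end{equation}

Call a $C^1$ map $f$ of the closed disk into the Euclidean plane a \emph{chart} if
its differential is everywhere invertible. A chart assigns the flat length $|df|$
to each displacement. It need not be one-to-one, so every smooth flat metric on the
disk arises in this way, from its developing map. The two-way speed of light in
this geometry is $|df|/d\ell$. Define the \emph{spread} of the chart, and the least
possible spread, by
\begin{equation}
S(f)=\frac{\max |df|/d\ell}{\min |df|/d\ell},\qquad
\Lambda(\beta)=\inf_f S(f),
\end{equation}
where the extremes are over all points and directions. Klauber's geometry is that
of the polar chart $f_0=re^{i\phi}$. Its two-way speeds are $1$ radially and
$\sqrt{1-r^2}$ tangentially, so $S(f_0)=\gamma$. The results are these.

\medskip
\noindent(A) \emph{If $\beta\le1/2$, every chart has $S(f)\ge\gamma$. Equality
holds only for $f_0$ followed by a similarity of the plane.}

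\medskip
\noindent(B) \emph{There is a number $\beta_c$, with $1/2\le\beta_c\le1/\sqrt2$,
such that $\Lambda(\beta)=\gamma$ for $\beta\le\beta_c$ and $\Lambda(\beta)<\gamma$
for $\beta>\beta_c$. A chart that takes the rim once around a convex curve, as
every rotationally symmetric chart does, has $S(f)\ge\gamma$ at all speeds.}

\medskip
\noindent(C) \emph{There is a finite constant $\Lambda_*$ such that
$\sqrt{1+\beta^2}\le\Lambda(\beta)\le\Lambda_*$ for all $\beta<1$.}

\medskip
Statements (A) and (B) are the main contribution. The two bounds in (C) apply
known methods, credited below, to the rotating disk.

To compare different speeds, put
\[
u=r/\beta,\qquad m=\gamma^2,\qquad q=1+(m-1)(1-u^2),\qquad j=u/\sqrt q .
\]
Then $d\ell^2/\beta^2$ equals $H_m=du^2+mj^2d\phi^2$ on the unit disk $u\le1$. A
chart has spread at most $\gamma/\sigma$ exactly when, after rescaling, it satisfies
\begin{equation}\label{main}
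\sigma^2\Big(\frac{du^2}{m}+j^2d\phi^2\Big)\ \le\ |df|^2\ \le\ du^2+mj^2d\phi^2 .
\end{equation}
Improving on the polar chart means achieving $\sigma>1$. As $m$ grows, $j^2$
decreases and $mj^2=u^2/(1-\beta^2u^2)$ increases. Hence \emph{a map that satisfies
(\ref{main}) for one value of $m$ satisfies it, with the same $\sigma$, for every
larger value.}

Let $f$ satisfy (\ref{main}) and send the center to $0$. The upper bound, applied
along radii, gives
\begin{equation}\label{inside}
|f|\le u .
\end{equation}
A convex curve in the unit disk has length at most $2\pi$, whereas the image of the
rim has length at least $2\pi\sigma$. This already proves the last sentence of (B).
For a general chart the image of the rim may be long and wavy, and a different
closed curve has to be tested.

Such curves are obtained as follows. Starting at the center, lift the ray
$\rho\mapsto\rho e^{i\theta}$ to the disk by means of local inverses of $f$. By
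(\ref{main}) the lift has bounded speed, so it continues until it first meets the
rim, say at $\rho=R(\theta)$. By (\ref{main}) and (\ref{inside}),
\[
\sigma/\sqrt m\le R(\theta)\le1 .
\]
A compact piece of a lift that avoids the rim persists for nearby $\theta$. Thus
$R$ is lower semicontinuous, and the lifts form a $C^1$ right inverse $g$ of $f$ on
the open set $\rho<R(\theta)$. Extend $g$ along each ray to $\rho=R(\theta)$.

Now take any positive, $2\pi$-periodic Lipschitz function $\rho(\theta)\le R(\theta)$,
and write the closed curve $g(\rho(\theta)e^{i\theta})$ as $(u(\theta),\phi(\theta))$.
It is the uniform limit, as $t\uparrow1$, of the curves
$g(t\rho(\theta)e^{i\theta})$, and it inherits their bound on speed. These curves
avoid the center, and for small $t$ they wind once around it. The limit curve is
therefore Lipschitz and satisfies
\begin{equation}\label{curve}
\sigma^2\Big(\frac{u'^2}{m}+j^2\phi'^2\Big)\le\rho^2+\rho'^2\ \text{ a.e.},\qquad
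u\ge\rho,\qquad \oint|\phi'|\,d\theta\ge2\pi .
\end{equation}
Moreover $u=1$ wherever $\rho=R$.

The simplest choice is the constant $\rho=\sigma/\sqrt m$, which amounts to applying
Milnor's argument to the inverse map, as Kloeckner proposed. Since $j$ increases
with $u$, (\ref{curve}) gives
\[
\sigma^2\le\rho^2/j(\rho)^2=m-(m-1)\sigma^2/m .
\]
This says $m/\sigma^2\ge1+\beta^2$, and is the lower bound in (C).

The proof of (A) uses a curve adapted to the chart. By the monotonicity in $m$, it
is enough to take $m=4/3$, assume $\sigma\ge1$, and deduce that $\sigma=1$ and that
$f$ is $ue^{i\phi}$ up to an isometry.

Put $X_*=1-R$. This function is periodic and upper semicontinuous, with values in
$[0,1-\sqrt3/2]$. Let $X$ be the infimum of all parabolas
\begin{equation}\label{parabola}
A+(\theta-\theta_0)^2/9
\end{equation}
that lie above $X_*$ on the whole real line. Each of them has $A\ge0$. The function
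$X$ is periodic, $X_*\le X\le\max X_*$, and $X-\theta^2/9$ is the least concave
majorant of $X_*-\theta^2/9$. At every point, therefore, one of the parabolas
touches $X$ from above. It follows that $X$ is Lipschitz and that
\begin{equation}\label{slope}
X'^2\le\tfrac49X\quad\text{a.e.}
\end{equation}
The set where $X>X_*$ is open. Its components, which will be called \emph{gaps},
are bounded intervals, because the set omits the maxima of $X_*$. A least concave
majorant is affine on such intervals, so on each gap $X$ is a single parabola
(\ref{parabola}).

Apply (\ref{curve}) with $\rho=1-X$, and let $\xi=1-u$ along the curve. Then
$0\le\xi\le X$, and $\xi=0$ outside the gaps. Since $\sigma\ge1$ and the square
root is concave,
\begin{equation}\label{sqrt}
\sigma|\phi'|\le\frac1j\sqrt{\rho^2+X'^2-\tfrac34\xi'^2}
\le\frac\rho j+\frac{X'^2-\frac34\xi'^2}{2\rho j}.
\end{equation}
Here $\sqrt q\le1+(1-u^2)/6\le1+\xi/3$, and so
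\[
\rho/j-\rho\le u(1/j-1)=\sqrt q-u\le\tfrac43\xi .
\]
Also $u\ge\rho\ge\sqrt3/2$, which gives
\[
1\le\frac1{\rho j}=\frac{\sqrt q}{\rho u}\le\frac43\sqrt{\frac{13}{12}}<\frac75 .
\]
Inserting these bounds in (\ref{sqrt}) and integrating, one finds
\begin{equation}\label{action}
2\pi(\sigma-1)+\frac1{20}\oint X'^2\,d\theta\le\oint L\,d\theta,\qquad
L=\tfrac34X'^2-X+\tfrac43\xi-\tfrac38\xi'^2 .
\end{equation}
Outside the gaps, (\ref{slope}) gives $L\le-\frac23X\le0$. The essential step is to
show that the integral of $L$ over each gap is also nonpositive.

On the closure of a gap write $X=A+y^2/9$, with $y=\theta-\theta_0\in[a,b]$. The
only facts needed are that $A\ge0$, that $0\le\xi\le X$, and that $\xi$ vanishes at
both ends. Let $w=X-\xi\ge0$.

One may assume that $w$ vanishes somewhere on the interval. To see this, keep
$\xi(\theta)$ fixed and lower $A$, which increases $L$, until $w$ has a zero or
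$A=0$. If $A=0$ and $w$ is still positive, the vertex $\theta_0$ lies outside the
interval, and the first two terms of $L$ add up to $-\frac23X$. Moving the vertex
toward the interval then lowers $X$ and again increases $L$. A zero of $w$ appears
no later than when the vertex reaches an endpoint.

Substituting $\xi=X-w$ and $X'=2y/9$ gives the identity
\begin{equation}\label{identity}
L=\frac{d}{dy}\Big(\frac{y^3}{54}+\frac{Ay}{3}+\frac{yw}{6}\Big)
-\Big(\frac32w+\frac38w'^2\Big).
\end{equation}
The second bracket is at least $\frac32\sqrt w\,|w'|=|(w^{3/2})'|$. Since $w=X$ at
both ends and $w$ has a zero, the integral of this bracket is at least
$X(a)^{3/2}+X(b)^{3/2}$. At either end one can write $y=3\tau\sqrt X$ with
$|\tau|\le1$, because $A\ge0$. The first bracket there equals
\[
\frac{Xy}{2}-\frac{y^3}{54}=\frac{3\tau-\tau^3}{2}\,X^{3/2},
\]
whose absolute value is at most $X^{3/2}$. Hence $\int_a^bL\,dy\le0$, as claimed.

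It now follows from (\ref{action}) that $\sigma=1$, that $X$ is constant, and that
$\oint L\,d\theta=0$. A constant $X$ leaves no gaps, so $\xi=0$ and $L=-X$, whence
$X=0$. The curve $g(e^{i\theta})$ therefore lies on the rim and winds once around
it. Consequently $f$ maps the rim to the unit circle with degree $\pm1$. The image
of each radius reaches that circle with speed at most $1$, so it is straight and
$f=ue^{i\Theta(\phi)}$. The lower bound in (\ref{main}) at $u=1$ gives
$|\Theta'|\ge1$, and the degree forces $\Theta=\pm\phi+\text{const}$. This proves (A).

For (B), suppose that $\beta>1/\sqrt2$, that is, $m>2$. The polar chart will be
improved by giving its rim many shallow scallops. Fix $\kappa$ with
$1<\kappa<m-1$. For the $2\pi$-periodic function $p$ equal to $\kappa y^2/2$ on
$|y|\le\pi$, the mean of $p'^2/2-p$ is $\kappa(\kappa-1)\pi^2/6>0$. Convolving with
a sufficiently narrow nonnegative mollifier gives a smooth periodic $p$ with
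\[
p>0,\qquad p''\le\kappa,\qquad
\eta:=\frac1{2\pi}\oint\big(\tfrac12p'^2-p\big)\,dy>0 .
\]
Let $v$ be a periodic solution of $v'=\eta+p-p'^2/2$. For a large integer $N$ put
$\epsilon=1/N$, $x=N(1-u)$ and $y=N\phi$. Let $\chi(x)=(1-x)^3$ for $x\le1$ and
$\chi(x)=0$ otherwise. Define $f=\rho e^{i\theta}$ by
\begin{equation}\label{scallop}
\rho=u-\epsilon^2\chi(x)\,p(y),\qquad
\theta=\phi+\epsilon^2\chi(x)\big[\epsilon v(y)-xp'(y)\big].
\end{equation}
The claim is that (\ref{main}) holds with $\sigma^2=1+\eta\epsilon^2$ when $N$ is
large.

For $u\le1-\epsilon$ the map is polar, and (\ref{main}) holds because
$m\ge q\ge1+(m-1)\epsilon\ge\sigma^2$. In the layer $0\le x\le1$ the derivatives are
\begin{align*}
\rho_u&=1-\epsilon|\chi'|p, & \theta_u&=\epsilon(\chi+x\chi')p'-\epsilon^2\chi'v,\\
\rho_\phi&=-\epsilon\chi p', & \theta_\phi&=1-\epsilon x\chi p''+\epsilon^2\chi v'.
\end{align*}
Write $|df|^2=E\,du^2+2F\,du\,d\phi+G\,d\phi^2$. Using $\chi\le|\chi'|$,
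$\chi=1+O(x)$ and the equation for $v'$, one obtains, uniformly in the layer,
\begin{align*}
E&=1-2\epsilon|\chi'|p+O(\epsilon^2\chi'^2),\\
F&=\epsilon x\chi'p'+O(\epsilon^2|\chi'|),\\
G&=1-2\epsilon x(1+\chi p'')+2\eta\epsilon^2+O(\epsilon^2x+\epsilon^3),\\
j^2&=1-2m\epsilon x+O(\epsilon^2x^2).
\end{align*}
Since $m-1-\chi p''\ge m-1-\kappa>0$, there is a $\delta>0$ such that, for all
large $N$,
\begin{align*}
1-E&\ge\delta\epsilon|\chi'|, & mj^2-G&\ge\delta, & F&=O(\epsilon|\chi'|),\\
G-\sigma^2j^2&\ge\delta(\epsilon x+\epsilon^2), & E-\sigma^2/m&\ge\delta, &
F&=O(\epsilon x+\epsilon^2).
\end{align*}
In each line, $F^2$ is at most the product of the first two left-hand sides once
$\epsilon$ is small. The first line thus gives the upper bound in (\ref{main}), and
the second gives the lower bound. The chart is also one-to-one, since it is
$C^1$-close to the identity of the unit disk.

Hence $\Lambda<\gamma$ for $\beta>1/\sqrt2$. The set of speeds at which
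$\Lambda<\gamma$ is open, because the spread of a fixed map $f(u,\phi)$ depends
continuously on $\beta$. By the monotonicity in $m$ it is an interval $(\beta_c,1)$,
and (A) gives $\beta_c\ge1/2$. This proves (B).

The upper bound in (C) rests on the form of (\ref{radar}) near $r=1$. With $x=1-r$
it is comparable to $dx^2+d\phi^2/x$, a generalized Grushin metric. Romney and
Vellis \cite{RV} showed that the corresponding plane is bi-Lipschitz to the
Euclidean plane, with the singular line going to a snowflake curve. The same idea
works for the whole disk $r<1$, as follows.

Put $s=\sqrt{1-r^2}$ and
\begin{equation}\label{conformal}
z=\frac{re^{s}}{1+s}\,e^{i\phi},\qquad\text{so that}\qquad
d\ell=\frac{(1+s)e^{-s}}{s}\,|dz| .
\end{equation}
Since $\log|z|=s-\operatorname{artanh}s=-s^3/3+O(s^5)$, the variable $z$ covers the
open unit disk and $d\ell\asymp(1-|z|)^{-1/3}|dz|$. Here $\asymp$ denotes equality
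up to factors bounded above and below by absolute positive constants.

Three published facts are needed.
\begin{itemize}
\item[(i)] A metric quasicircle of Assouad dimension less than two is bi-Lipschitz
to a plane quasicircle \cite{HM}. The unit circle with the distance
$|\zeta-\zeta'|^{2/3}$ has dimension $3/2$. It therefore has a quasisymmetric map
$k$ onto a plane quasicircle $\Gamma$, with
$|k(\zeta)-k(\zeta')|\asymp|\zeta-\zeta'|^{2/3}$.
\item[(ii)] The Riemann map $\Phi$ onto the interior $\Omega$ of a quasicircle is
quasisymmetric on the closed disk, and any two points of $\Omega$ are joined within
$\Omega$ by a path of length comparable to their distance \cite{GH}.
\item[(iii)] A quasisymmetric homeomorphism of the circle extends to a
quasisymmetric homeomorphism of the closed disk which, in the interior, is a
diffeomorphism and is bi-Lipschitz for the hyperbolic metric \cite{DE}.
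\end{itemize}

Let $T$ be the extension (iii) of $\Phi^{-1}\circ k$, and let $f=\Phi\circ T$. This
map is quasisymmetric and equals $k$ on the circle. Given $z$, let $\zeta$ be a
nearest point of the circle, and choose $\zeta'$ on the circle with
$|\zeta-\zeta'|=1-|z|$. Quasisymmetry gives
\[
\operatorname{dist}(f(z),\Gamma)\asymp|f(z)-k(\zeta)|
\asymp|k(\zeta')-k(\zeta)|\asymp(1-|z|)^{2/3}.
\]
By Koebe's theorem the hyperbolic density of $\Omega$ is comparable to the
reciprocal of the distance to $\Gamma$. Hence (iii) gives
\[
\frac{|df|}{(1-|z|)^{2/3}}\asymp\frac{|dz|}{1-|z|},
\qquad\text{that is,}\qquad |df|\asymp d\ell .
\]
Restricting this one chart to $r\le\beta$ completes the proof of (C). Its rim tends,
as $\beta\to1$, to a curve of Hausdorff dimension $3/2$.

As for experiment, the optimality of Klauber's geometry does not imply that real
rods follow it. If they did, a ground speed of $355$~m/s would produce a
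Michelson--Morley amplitude $(\gamma-1)/2=3.5\times10^{-13}$, the figure he
predicted. The rotating resonator of Herrmann et al.\ \cite{Herrmann} showed no such
signal, as he later acknowledged \cite{K07}. Flatness by itself does not require
one. The chart $z$ in (\ref{conformal}) is flat and gives light the same two-way
speed in all directions at each point. What (A) shows to be unavoidable is the
variation over the disk as a whole.

The results also apply to Ehrenfest's problem. Suppose a thin flat plate of any
shape is spun up, staying in its plane, so that it finally fills the disk
$r\le\beta$. Let $f$ give the rest position of each particle. With (\ref{radar}) as
proper length, a material element is stretched by the factor $d\ell/|df|$, so the
ratio of greatest to least stretch is $S(f)$. For $\beta\le1/2$ no choice of shape
or spin-up can bring this ratio below $\gamma$. For $\beta>1/\sqrt2$ a scalloped
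plate can, and suitably shaped plates keep it below $\Lambda_*$ at every speed.
These are kinematical statements, and make no claim about the forces required.

The cartographic problem for a disk of radius $\alpha$ in the hyperbolic plane
follows by comparison. Put
\[
m_1=\Big(\frac{\sinh\alpha}{\alpha}\Big)^2,\qquad m_2=\alpha\coth\alpha,\qquad
Q=\Big(\frac{u\sinh\alpha}{\sinh\alpha u}\Big)^2 .
\]
The rescaled metric is $H=du^2+m_1u^2d\phi^2/Q$, and its polar chart has spread
$\sqrt{m_1}$. By the product formula for $\sinh$, the function $Q$ is convex in
$u^2$. It thus lies between its tangent at $u=1$ and its chord:
\[
1+(m_2-1)(1-u^2)\le Q\le1+(m_1-1)(1-u^2).
\]
This gives $H_{m_1}/m_1\le H/m_1\le H_{m_2}/m_2$. Also $H_{m_2}\le H$, because
\[
\frac{m_2}{1+(m_2-1)(1-u^2)}\le1+(m_2-1)u^2\le1+\frac{\alpha^2u^2}{3}\le\frac{m_1}{Q}.
\]
The proof of (A) used the upper bound in (\ref{main}) only along radii. Therefore
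\emph{the polar map of a hyperbolic disk is optimal, uniquely up to similarity, when
$\sinh\alpha/\alpha\le2/\sqrt3$.} In the other direction, any chart that satisfies
(\ref{main}) with $m=m_2$ and $\sigma>1$ improves on it. So \emph{the polar map is
not optimal when $\alpha\coth\alpha>2$.}

Milnor and Kloeckner measure distortion by distances between pairs of points, not
by infinitesimal lengths. Their ratio is never smaller than the spread, and equals
it for the polar map, so the optimality statement holds in their sense too. The
failure of optimality holds in their sense for all sufficiently large $\alpha$.
Indeed, the retraction $r\mapsto\min(r,\beta)$ does not increase $d\ell$, so by (ii)
the snowflake chart distorts distances between pairs of points by a ratio bounded
independently of $\beta$. For large $m_2$ this ratio is below $\sqrt{m_2}$, and the
comparisons above apply to distances as well.

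To sum up, Klauber's flat disk is not the geometry that light signals measure, but
up to half the speed of light it is exactly the closest flat geometry to it. It
loses that status at a sharp critical speed, and near the speed of light it is worse
than the best flat geometries by an unbounded factor.

Finally, three quantities are left undetermined: the exact value of $\beta_c$, the
function $\Lambda(\beta)$ above $\beta_c$, and its finite limit as the rim reaches
the speed of light.

\end{document}
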